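\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lf}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{A short proof of the degenerate integrability of characteristic
systems on simple Poisson Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Reshetikhin, conjugation invariant functions generate a
degenerate integrable system on every symplectic leaf of a complex simple
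Lie group with the standard Poisson Lie structure. We give a short proof of
this theorem, including the dimension of the invariant level sets. The
integrals come from a comparison of two tangent spaces. The dimension comes
from a Hamiltonian flow which contracts the leaf to a coset of a torus.
\end{abstract}

\tableofcontents

\section{Introduction}

In Kostant's treatment of the Toda lattice \cite{K}, the Hamiltonians are
invariant polynomials of a simple Lie algebra restricted to a small
coadjoint orbit of a Borel subgroup. On larger orbits there are too few of
these polynomials for Liouville integrability. Deift, Li, Nanda and Tomei
\cite{DLNT} found additional rational integrals on generic orbits of
$\mathfrak{sl}_n$. Gekhtman and Shapiro \cite{GS} showed, for every simple
Lie algebra, that the functions invariant under conjugation by the Borel
subgroup make the system on a generic orbit degenerate integrable in the
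sense of Nekhoroshev \cite{N}.

The group version of this construction is due to Semenov-Tian-Shansky
\cite{STS}. The phase space is a symplectic leaf $S$ of a simple Poisson Lie
group $G$, and the Hamiltonian is a class function. Reshetikhin \cite{R}
called such systems characteristic and proved that they are degenerate
integrable on every leaf. His integrals are given by a map $\psi$ from $S$
to the quotient of $G\times G$ by the conjugation action of the dual group
$G^*$. If $S$ lies in the double Bruhat cell $G^{u,v}$, the generic fibers
of $\psi$ have dimension $k$, the number of simple reflections occurring in
$u$ or $v$.

The proof in \cite{R} compares $\psi$ with a second map, defined on a
quotient of a subvariety of $B^-\times B^+$. It finds the symplectic leaves
of that quotient by Hamiltonian reduction, and matches them with the leaves
of $G$ using Casimir functions built from generalized minors. The survey
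\cite{R2} refers to this proof. Reshetikhin and Schrader \cite{RS} treat
generic leaves of a related system on $G/K$ by a direct count of orbits.

In this paper we prove the theorem for all leaves without the second map,
the reduction or the Casimir functions. There are two steps. First, the
kernel of $d\psi$ at $x$ is the image of the centralizer of $x$ under the
Poisson tensor. Second, the Hamiltonian flows of the Cartan factor in the
Gauss decomposition show that the closure of $S$ contains a coset of a
$k$-dimensional torus. This one fact bounds the rank of the class functions
from below and the kernel of $d\psi$ from above, and both bounds equal $k$.
Besides the standard structure theory of $G$, we quote the description of
the leaves as subvarieties of double Bruhat cells and Rosenlicht's theorem
on generic quotients.

The word ``quotient'' needs a comment. In the arXiv version of \cite{R}, the
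target of $\psi$ is introduced as a categorical quotient, but the fibers of
$\psi$ are computed as if it were the space of orbits. The Appendix shows
that the theorem is false for the categorical quotient. We therefore use the
space of generic orbits through $S$. As in \cite{DLNT}, the integrals are
then rational functions on $S$. They are regular on a dense open set which
is preserved by all the flows.

The map $\psi$ is Reshetikhin's, and Lemmas \ref{tangent} and \ref{bracket}
are pointwise forms of observations in \cite[Section 5.1]{R}. The use of
skew-orthogonal complements and of rational invariants to count integrals is
familiar from Hamiltonian group actions \cite{BJ,V}. Hamiltonian flows of
minors were studied in \cite{GY,LM}, and we claim no novelty for the formula
in Lemma \ref{flow}. Our contribution is the use of this flow in
Propositions \ref{closure} and \ref{rank}, and the resulting proof.

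\section{Standard Poisson Lie structure and characteristic systems}

\subsection{The Poisson bracket and the dual group}

Let $G$ be a connected complex simple Lie group with opposite Borel
subgroups $B^\pm=HN^\pm$, Weyl group $W$, simple roots $\alpha_i$ and
Chevalley generators $e_i,f_i$. Denote the Killing form by $(\ ,\ )$. We
write $\xi x$ and $x\xi$ for the right and left translates of $\xi\in\g$ to
$x\in G$. For $\eta=\eta_-+\eta_0+\eta_+\in\n^-\oplus\h\oplus\n^+$ put
\[
R\eta=\tfrac12(\eta_+-\eta_-),\qquad r_\pm\eta=R\eta\pm\tfrac12\eta .
\]
The gradients of a function $\varphi$ at $x$ are defined by
$d\varphi(\xi x)=(\nabla\varphi,\xi)$ and
$\nabla'\varphi=\Ad_x^{-1}\nabla\varphi$. Up to an irrelevant constant
factor, the standard Poisson bracket is
\[
\{\varphi_1,\varphi_2\}=(R\nabla'\varphi_1,\nabla'\varphi_2)
-(R\nabla\varphi_1,\nabla\varphi_2).
\]
Thus the Hamiltonian vector field $X_\varphi=\{\varphi,\cdot\}$ is
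\begin{equation}\label{Pi}
X_\varphi(x)=\Pi_x(\nabla\varphi),\qquad
\Pi_x(\eta)=x\,R(\Ad_x^{-1}\eta)-R(\eta)\,x .
\end{equation}
In this formula $R$ may be replaced by $r_+$ or by $r_-$. The image of
$\Pi_x$ is the tangent space to the symplectic leaf through $x$.

We identify $G$ with the diagonal in the double $D=G\times G$. The dual
group is
\[
G^*=(N^+\times N^-)\cdot\{(a,a^{-1})\mid a\in H\}\subset D .
\]
It is connected, with Lie algebra
$\g^*=\{(r_+\eta,r_-\eta)\mid\eta\in\g\}$. It acts on $D$ by conjugation,
and $\cO_x$ denotes the orbit of $(x,x)$.

\subsection{Symplectic leaves}

For $u,v\in W$ let $G^{u,v}=B^+uB^+\cap B^-vB^-$. We need only the following
part of the description of the leaves, which goes back to \cite{HL,HKKR};
see \cite[Theorem 2.3 and Proposition 3.1]{KZ}. It is stated there for
simply connected $G$, and it passes to quotients by finite central
subgroups.

\begin{theorem}\label{leaves}
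Each symplectic leaf $S$ of $G$ is a smooth irreducible closed subvariety of
some $G^{u,v}$, and $SH=G^{u,v}$.
\end{theorem}

Fix such a leaf $S$, of dimension $2n$, and let $\overline S$ be its Zariski
closure in $G$. Let $\Gamma$ be the set of indices which occur in a reduced
word of $u$ or of $v$. Let $L$ be the connected semisimple subgroup whose
Lie algebra $\lf$ is generated by $e_i,f_i$, $i\in\Gamma$. Its maximal torus
$H(u,v)=H\cap L$ has dimension
\[
k=\#\Gamma .
\]
The cell $G^{u,v}$ lies in both parabolic subgroups $LB^+$ and $LB^-$, and
hence in their common Levi subgroup $HL$.

\subsection{Characteristic systems}

A \emph{class function} is a holomorphic function on $G$ invariant under
conjugation. A \emph{characteristic system} on $S$ is a Hamiltonian system
generated by a class function. Let $\chi:G\to\C^m$ be the map given by a set
of generators of $\C[G]^G$. Since $\C[G]^G\simeq\C[H]^W$, its restriction to
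$H$ is a finite morphism. Put
\[
\z_x=\{\eta\in\g\mid\Ad_x\eta=\eta\},\qquad K_x=\Pi_x(\z_x).
\]
For a class function $f$ we have $\nabla f(x)\in\z_x$, and therefore
$X_f(x)\in K_x$.

\section{Degenerate integrability and spaces of orbits}

We use the geometric form of Nekhoroshev's notion \cite{N}, as in
\cite[Section 4]{R}.

\begin{defin}\rm
A Hamiltonian system on $S$ is \emph{degenerate integrable}, with level sets
of dimension $k$, if there are a dense Zariski open set $U\subset S$ and
surjective algebraic submersions
\[
U\stackrel{\psi}{\longrightarrow}\cP\stackrel{\pi}{\longrightarrow}\cB,
\qquad \dim\cP=2n-k,\quad\dim\cB=k,
\]
with the following properties. The variety $\cP$ is Poisson and $\psi$ is a
Poisson map. The symplectic leaves of $\cP$ are the connected components of
the fibers of $\pi$. The flow preserves $U$ and each fiber of $\psi$.
\end{defin}

In this situation the functions on $\cP$, or on an affine open part of it,
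form a Poisson algebra of integrals of functional dimension $2n-k$, whose
center has functional dimension $k$. The commuting Hamiltonian vector fields
of local coordinates on $\cB$ give the fibers of $\psi$ an affine structure,
in which the motion is linear.

The variety $\cP$ will come from Rosenlicht's theorem \cite{Ro}; see also
\cite[Theorem 4.4]{PV}.

\begin{theorem}\label{ros}
If an algebraic group acts on an irreducible variety $Z$, then some
invariant dense open subset $Z^\circ$ has a geometric quotient
$q:Z^\circ\to Y$. In particular, $q$ is surjective, its fibers are the
orbits, and every invariant morphism factors through $q$.
\end{theorem}

After removing the singular and critical loci, which are invariant, we may
assume that $Z^\circ$ and $Y$ are smooth and that $q$ is a submersion. Then
$\ker dq$ is the tangent space to the orbit at every point.

\section{Degenerate integrability of characteristic systems}

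\subsection{Orbits of the dual group in the double}

\begin{lemma}\label{tangent}
The tangent spaces to $\cO_x$ and to $G$ at $(x,x)$ intersect in $K_x$.
\end{lemma}

\begin{proof}
The tangent space to $\cO_x$ consists of the vectors
\[
\bigl(x\,r_+(\eta)-r_+(\eta)\,x,\ \ x\,r_-(\eta)-r_-(\eta)\,x\bigr),
\qquad\eta\in\g .
\]
The two components differ by $x\eta-\eta x$. They agree exactly when
$\eta\in\z_x$, and by (\ref{Pi}) their common value is then $\Pi_x(\eta)$.
\end{proof}

The next lemma is needed only to put a Poisson structure on the space of
orbits. Equip $\g\oplus\g$ with the invariant form
\[
\langle(\xi_1,\xi_2),(\eta_1,\eta_2)\rangle=(\xi_1,\eta_1)-(\xi_2,\eta_2),
\]
and use it to define the gradients $\nabla\Phi$, $\nabla'\Phi$ of functions
on $D$. The subspace $\g^*$ is its own orthogonal complement, and it is
complementary to the diagonal.

\begin{lemma}\label{bracket}
Let $\Phi_1,\Phi_2$ be functions near $p=(x,x)$ in $D$ whose differentials
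vanish on $T_p\cO_x$, and let $\varphi_1,\varphi_2$ be their restrictions to
$G$. Then
\[
\{\varphi_1,\varphi_2\}(x)=
\langle\nabla\Phi_1,\nabla\Phi_2-\nabla'\Phi_2\rangle(p).
\]
\end{lemma}

\begin{proof}
The hypothesis says that $\nabla\Phi_i-\nabla'\Phi_i$ is orthogonal to
$\g^*$, that is, it lies in $\g^*$. So for a single $\xi\in\g$ we have
\[
\nabla\Phi_1=(\xi,\xi)+(r_+\eta,r_-\eta),\qquad
\nabla'\Phi_1=(\xi,\xi)+(r_+\eta',r_-\eta').
\]
Pairing with the diagonal gives $\eta=\nabla\varphi_1$ and
$\eta'=\nabla'\varphi_1$. The first component of
$(\nabla\Phi_1)\,p=p\,(\nabla'\Phi_1)$ reads
$(\xi+r_+\eta)x=x(\xi+r_+\eta')$. By (\ref{Pi}) this means
$X_{\varphi_1}(x)=\xi x-x\xi$. Hence
\[
\{\varphi_1,\varphi_2\}(x)=
\langle(\xi,\xi),\nabla\Phi_2-\nabla'\Phi_2\rangle .
\]
Since $\g^*$ is isotropic, we may replace $(\xi,\xi)$ here by $\nabla\Phi_1$.
\end{proof}

\subsection{The closure of a symplectic leaf}

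\begin{lemma}\label{levi}
There is $h\in H$ with $S\subset hL$. For $x\in S$ we have
$K_x=\Pi_x(\z_x\cap\lf)$.
\end{lemma}

\begin{proof}
The space $\lf^\perp$ is the sum of the center of $\h+\lf$ and the
nilradicals of the two parabolic subalgebras. Each of these three summands
is stable under $HL$, and $R$ acts on it by a scalar. So
$\Pi_x(\lf^\perp)=0$ for $x\in HL$. By skew-symmetry $T_xS\subset\lf x$ for
$x\in S$, and the connected manifold $S$ lies in one coset of $L$. The
second claim follows because the decomposition $\g=\lf\oplus\lf^\perp$ is
stable under $\Ad_x$.
\end{proof}

Write $x=x_-x_0x_+$ for the Gauss decomposition on the open set
$G_0=N^-HN^+$. For $\lambda\in\h$ put $\varphi_\lambda(x)=(\lambda,\log x_0)$.
This function is multivalued, but its differential is well defined.

\begin{lemma}\label{flow}
The Hamiltonian flow of $\varphi_\lambda$ on $G_0$ is
\begin{equation}\label{contract}
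x(t)=(a^{-1}x_-a)\;x_0\;(a\,x_+a^{-1}),\qquad a=\exp(t\lambda/2).
\end{equation}
\end{lemma}

\begin{proof}
From $e^{s\xi}x=x_-\exp(s\,\Ad_{x_-}^{-1}\xi)\,x_0x_+$ we get
$d\varphi_\lambda(\xi x)=(\lambda,\Ad_{x_-}^{-1}\xi)$. Therefore
\[
\nabla\varphi_\lambda=\Ad_{x_-}\lambda\in\lambda+\n^-,\qquad
\nabla'\varphi_\lambda=\Ad_{x_+}^{-1}\lambda\in\lambda+\n^+ .
\]
The map $r_+$ sends these to $\lambda/2$ and
$\Ad_{x_+}^{-1}\lambda-\lambda/2$. By (\ref{Pi}),
\[
X_{\varphi_\lambda}(x)=x_-x_0\lambda x_+-\tfrac12(x\lambda+\lambda x).
\]
This is the generator of the one-parameter group (\ref{contract}).
\end{proof}

\begin{proposition}\label{closure}
The closure $\overline S$ contains the coset $hH(u,v)$.
\end{proposition}

\begin{proof}
Consider the morphism $\mu:S\cap G_0\to H$, $x\mapsto x_0$. The flows
(\ref{contract}) preserve $S$. If all $\alpha_i(\lambda)=1$, then
$x(t)\to x_0$ as $t\to-\infty$. So the image of $\mu$ lies in
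\[
\overline S\cap H\subset hL\cap H=hH(u,v).
\]
This coset is irreducible of dimension $k$. It is therefore enough to find
one point of $S\cap G_0$ where $\mu$ has rank at least $k$.

Let $y_-$ be the product of the elements $\exp f_i$ along a reduced word of
$u$, and $y_+$ the product of the elements $\exp e_i$ along a reduced word of
$v$ (compare \cite{FZ}). Since $\exp f_i\in B^+s_iB^+$ and
$\exp e_i\in B^-s_iB^-$, we have
\[
y_-\in N^-\cap B^+uB^+,\qquad y_+\in N^+\cap B^-vB^- .
\]
So $y_-y_+\in G^{u,v}$. By Theorem \ref{leaves}, $x=y_-y_+c$ lies in $S$ for
some $c\in H$. Its unipotent Gauss factors are $x_-=y_-$ and
$x_+=c^{-1}y_+c$.

The coefficient of $f_i$ in $\log y_-$ is the number of occurrences of $i$
in the word for $u$, and similarly for $e_i$ and $\log y_+$. Thus for each
$i\in\Gamma$, either $f_i$ occurs in $\log x_-$ or $e_i$ occurs in
$\log x_+$. If $X_{\varphi_\lambda}(x)=0$, then (\ref{contract}) shows that
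$\lambda$ commutes with $\log x_\pm$, so $\alpha_i(\lambda)=0$ for all
$i\in\Gamma$. The vectors $X_{\varphi_\lambda}(x)$ therefore span a space of
dimension at least $k$. Since $S$ is symplectic, this dimension is the rank
of $\mu$ at $x$.
\end{proof}

For $x\in S$, let $E_x\subset K_x$ be the span of the vectors $X_f(x)$ with
$f\in\C[G]^G$. It is the skew-orthogonal complement of $\ker d(\chi|_S)_x$
in $T_xS$, so its dimension is the rank of $\chi|_S$ at $x$.

\begin{proposition}\label{rank}
On a dense open subset of $S$ we have $E_x=K_x$, and this space has
dimension $k$. Moreover, $\overline{\chi(S)}=\chi(hH(u,v))$, and this variety
has dimension $k$.
\end{proposition}

\begin{proof}
By Proposition \ref{closure}, $\overline{\chi(S)}$ contains
$\chi(hH(u,v))$, which is closed of dimension $k$ because $\chi|_H$ is
finite. No root of $\lf$ is constant on $hH(u,v)$, so $\z_x\cap\lf$ is the
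Lie algebra of $H(u,v)$ at a generic point $x$ of this coset. The condition
$\dim(\z_x\cap\lf)\le k$ is Zariski open, and we have found a point of
$\overline S$ where it holds. Hence it holds generically on $S$. By Lemma
\ref{levi}, for generic $x\in S$,
\[
k\le\dim\overline{\chi(S)}=\dim E_x\le\dim K_x\le\dim(\z_x\cap\lf)\le k .
\]
All these numbers are equal. Since $\overline{\chi(S)}$ is irreducible, both
claims follow.
\end{proof}

\subsection{Integrability on a symplectic leaf}

\begin{theorem}\label{main}
Let $S\subset G^{u,v}$ be any symplectic leaf and $k=\dim H(u,v)$. There are
a dense Zariski open set $U\subset S$, smooth varieties $\cP,\cB$ and
surjective submersions
$U\stackrel{\psi}{\longrightarrow}\cP\stackrel{\pi}{\longrightarrow}\cB$
such that:
\begin{enumerate}
\item $\psi(x)=\psi(y)$ if and only if $\cO_x=\cO_y$. Moreover,
$\pi\circ\psi=\chi$, and $\cB$ is open in $\chi(hH(u,v))$.
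\item The fibers of $\psi$ and the variety $\cB$ have dimension $k$.
\item The flow of every class function preserves $U$ and each fiber of
$\psi$.
\item $\cP$ has a Poisson structure for which $\psi$ is Poisson. Its
symplectic leaves are the connected components of the fibers of $\pi$.
\end{enumerate}
Consequently every characteristic system on $S$ is degenerate integrable,
with level sets of dimension $k$.
\end{theorem}

\begin{proof}
(1), (2). Let $Z\subset D$ be the closure of the union of the orbits $\cO_x$,
$x\in S$. It is irreducible because $S$ and $G^*$ are. Take
$q:Z^\circ\to Y$ as after Theorem \ref{ros}. The orbits through $S$ are dense
in $Z$, so $S^\circ=S\cap Z^\circ$ is nonempty and $\psi=q|_{S^\circ}$ is
dominant. Since $K_x\subset T_xS$, Lemma \ref{tangent} gives
\[
\ker d\psi_x=K_x\qquad(x\in S^\circ).
\]
By Proposition \ref{rank}, the generic ranks of $\psi$ and $\chi|_S$ are
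$2n-k$ and $k$. In particular $\dim Y=2n-k$.

Let $U$ be the set of $x\in S^\circ$ where both ranks are attained and
$\chi(x)$ is a smooth point of $\overline{\chi(S)}$. It is open and dense,
and $E_x=K_x$ on $U$. The maps $\psi$ and $\chi$ are submersions of $U$ onto
open sets $\cP\subset Y$ and $\cB\subset\overline{\chi(S)}$. The invariant
morphism $(g_1,g_2)\mapsto\chi(g_1)$ factors through $q$. This defines $\pi$,
which is a surjective submersion because $\chi=\pi\circ\psi$ is one.

(3). Let $x(t)$ be a trajectory of a class function $f$, and put
$\eta=\nabla f(x(t))$. By (\ref{Pi}),
$\dot x=x\,r_\pm(\eta)-r_\pm(\eta)\,x$. Let $b(t)\in G^*$ solve
\[
\dot b=b\,(r_+\eta,r_-\eta),\qquad b(0)=1 .
\]
Then $b\,(x,x)\,b^{-1}$ is constant, so the trajectory stays in one orbit.
Thus the local flow preserves $S^\circ$ and the maps $\psi$ and $\chi$. It
then preserves their ranks, and hence $U$.

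(4). Let $F_1,F_2$ be regular functions near $\psi(x)=\psi(y)$, and write
$(y,y)=b(x,x)b^{-1}$ with $b\in G^*$. Extend $F_i\circ q$ from $Z^\circ$ to a
function $\Phi_i$ on a neighborhood of $(x,x)$ in $D$. Then
$g\mapsto\Phi_i(b^{-1}gb)$ extends $F_i\circ q$ near $(y,y)$, and its
gradients at $(y,y)$ are obtained from those of $\Phi_i$ at $(x,x)$ by
applying $\Ad_b$. By Lemma \ref{bracket} and the invariance of
$\langle\ ,\ \rangle$, the function $\{\psi^*F_1,\psi^*F_2\}$ has the same
value at $x$ and $y$. A regular function which is constant on the fibers of
a surjective submersion is a pull-back. So the bracket descends to $\cP$.

The Hamiltonian vectors of the functions $\psi^*F$ at $x\in U$ span the
skew-orthogonal complement of $\ker d\psi_x=K_x=E_x$. This complement is
$\ker d(\chi|_S)_x$, and $d\psi$ maps it onto $\ker d\pi$. Hence the
Hamiltonian vectors on $\cP$ span $\ker d\pi$ at every point, which proves
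the claim about the leaves.
\end{proof}

\begin{rem}\rm
Parts (2) and (4), with the maps described in (1), are the assertions of the
theorem in \cite[Section 5.4]{R}. No genericity is imposed on $u$, $v$ or the
leaf, and the elements of $S$ need not be regular in $G$.
\end{rem}

\section{Conclusion}

The integrability of a characteristic system reduces to the equality
$E_x=K_x$ at generic points of the leaf. The left side is spanned by the
characteristic flows, and the right side is tangent to the level set of the
rational invariants of $G^*$. Both dimensions are controlled by the torus
coset in the closure of the leaf.

The proof leaves open whether $2n-k$ independent integrals can always be
chosen regular on the whole of $S$, rather than on the invariant open set
$U$. We do not claim this. By the Appendix, the regular invariants of $G^*$
on $D$ considered in \cite{R} do not provide such integrals unless $k=n$.

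\section{Appendix. Regular invariants of the dual group}

This section is not used in the proof of Theorem \ref{main}. It explains why
the theorem must be formulated with the space of orbits.

\begin{proposition}
The algebra of regular functions on $D$ invariant under conjugation by $G^*$
is $\C[G]^G\otimes\C[G]^G$.
\end{proposition}

\begin{proof}
Under conjugation by $G\times G$, the space $\C[D]$ is a direct sum of
irreducible modules $V_\lambda\otimes V_\nu^*$ with $\lambda,\nu$ dominant.
The vectors in such a module fixed by $N^+\times N^-$ form one line, spanned
by the product of a highest and a lowest weight vector. The element
$(a,a^{-1})$, $a\in H$, acts on this line by $a^{\lambda+\nu}$. This
character is trivial only if $\lambda=\nu=0$.
\end{proof}

Thus the map from $S$ to the categorical quotient
$\mathrm{Spec}\,\C[D]^{G^*}$ is just $x\mapsto(\chi(x),\chi(x))$. Its generic
fibers have dimension $2n-k$, which differs from $k$ unless $k=n$. For
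example, if $G=SL_3$ and $u=v=w_0$, then $2n=6$ and $k=2$. The fibers then
have dimension $4$, whereas those of the orbit map have dimension $2$.

\end{document}
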